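\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Weyl}{\mathfrak{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
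\newcommand{\End}{\operatorname{End}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{The Special McKay correspondence for arbitrary stability parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal resolution $X$ of a rational surface singularity is known to be a fine moduli space of modules over the reconstruction algebra for one chamber of stability parameters. We treat all parameters. The moduli space is always connected, and its main component is a normal partial resolution that we compute. For a generic parameter this component is $X$. It is then the whole moduli space precisely on the orbit of the known chamber under the Weyl group of the $(-2)$-curves, and this is also precisely when the tautological bundle is tilting on $X$.
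\end{abstract}

\maketitle

\section{Introduction}

If $G\subset\SL(2,\kk)$ is finite, then every generic stability parameter for the McKay quiver produces the minimal resolution of $\mathbb{A}^2_\kk/G$ as a moduli space \cite{Kronheimer,CassensSlodowy}. For $G\subset\GL(2,\kk)$ these moduli spaces are still resolutions, but they need not be minimal; those that occur were determined by Ishii~\cite{Ishii} and Nimura~\cite{Nimura}. Craw~\cite[Theorem~1.1]{Craw} and Wemyss~\cite{WemyssA} instead kept only the trivial and the special representations. For abelian $G$ they proved that the minimal resolution is a fine moduli space for the resulting bound Special McKay quiver, whose algebra is the \emph{reconstruction algebra}. Karmazyn~\cite{Karmazyn} extended this to all rational surface singularities, and Craw--Ito--Karmazyn~\cite{CIK} obtained partial resolutions of quotient singularities from corners of the same algebra.

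These results on the reconstruction algebra all concern modules generated at a distinguished vertex, that is, a single chamber of parameters. Wemyss~\cite[Remark~4.6]{WemyssA} observed that other generic parameters can give reducible moduli spaces. In this article we decide, for every rational surface singularity and every parameter, whether the moduli space is irreducible and what its main component is.

Let $f\colon X\to\Spec R$ be the minimal resolution of a rational surface singularity, with exceptional curves $D_1,\dots,D_\ell$ and canonical divisor $K$. Let $A=\End(\sV_0\oplus\dots\oplus\sV_\ell)$ be the reconstruction algebra, where $\sV_0=\sO_X$ and $\sV_i$ has rank $r_i$ (see Section~\ref{sec:algebra}). For $\theta$ in
\[
\Theta:=\Big\{\theta\in\mathbb{Q}^{\ell+1}:\sum_{i=0}^\ell r_i\theta_i=0\Big\},
\]
let $\cM_\theta$ be the moduli space of $\theta$-semistable $A$-modules of dimension vector $\mathbf r=(r_0,\dots,r_\ell)$. The known chamber is $\Theta_+:=\{\theta_1,\dots,\theta_\ell>0\}$. We regard $\theta$ as the linear function on exceptional cycles with $\theta(D_i)=\theta_i$, so the Weyl group $\Weyl$ generated by the reflections in the $(-2)$-curves acts on $\Theta$. Let $\Delta$ be the finite set of effective exceptional cycles $C$ with $\chi(\sO_C)=1$ and $K\cdot C>0$. Finally, let $I_1,\dots,I_\ell$ be the indecomposable injective modules over the finite-dimensional algebra $A/Ae_0A$, and set
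\begin{equation}\label{eqn:dk}
\mu_j(\theta):=\min\{\theta(F):F\subseteq I_j\text{ a submodule}\},\qquad
d_k(\theta):=\theta_k+\sum_{j=1}^\ell\mu_j(\theta)\,D_j\cdot D_k .
\end{equation}

\begin{theorem}\label{thm:main}
The following hold for every rational surface singularity and every $\theta\in\Theta$.
\begin{enumerate}
\item[(i)] Exactly one irreducible component of $\cM_\theta$ dominates $\Spec R$. With its reduced structure, it is the normal surface obtained from $X$ by contracting the curves $D_k$ with $d_k(\theta)=0$.
\item[(ii)] If $\theta$ is generic, then this component is the minimal resolution $X$.
\item[(iii)] The scheme $\cM_\theta$ is connected.
\item[(iv)] The scheme $\cM_\theta$ is irreducible if and only if $\theta(C)\geq0$ for all $C\in\Delta$, or equivalently, if and only if $\theta$ lies in the closure of $\Weyl\cdot\Theta_+$.
\end{enumerate}
\end{theorem}

Following \cite{CMT}, we call the component in (i) the \emph{coherent component}. In contrast with the McKay quiver, the reconstruction algebra never produces a non-minimal resolution. The next result gives the exact range of parameters for which the theorems of Craw, Wemyss and Karmazyn remain true.

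\begin{theorem}\label{thm:generic}
Every $\theta\in\Weyl\cdot\Theta_+$ is generic. For generic $\theta\in\Theta$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cM_\theta\cong X$;
\item[(b)] $\cM_\theta$ is smooth;
\item[(c)] $\cM_\theta$ is irreducible;
\item[(d)] $\theta\in\Weyl\cdot\Theta_+$;
\item[(e)] the tautological bundle restricts to a tilting bundle on the coherent component $X$.
\end{enumerate}
When they hold, the endomorphism algebra of the tautological bundle is $A$.
\end{theorem}

The argument is in two stages. In Section~\ref{sec:coherent} we use $\theta$ to define an ideal $J\subseteq A$, and hence a modification $\sW$ of the tilting bundle along the exceptional curves. We prove that the fibres of $\sW$ are $\theta$-semistable by restricting to curves with no exceptional component. For generic $\theta$ the resulting morphism $X\to\cM_\theta$ is a closed immersion, although $\sW$ need not define a derived equivalence; what replaces the equivalence is the global generation of $\omega_X$. In Section~\ref{sec:other} we attach to each stable module over the singular point a cycle $C$, and show that the module lies on another component exactly when $K\cdot C>0$. Connectedness follows by wall-crossing. We do not determine the scheme structure of the other components.

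Several ingredients have precedents. The functor $\Hom_A(J,-)$ is modelled on the reflection functors of Sekiya--Yamaura~\cite{SekiyaYamaura} for preprojective algebras, and the torsion class that defines $J$ is that of Baumann--Kamnitzer--Tingley~\cite{BKT}. Proposition~\ref{prop:crepant} and Section~\ref{sec:derived} adapt arguments of Bridgeland--King--Reid~\cite{BKR}. Extra components also appear in the study of Bridgeland stable objects with the class of a point. Tramel--Xia~\cite{TramelXia} treat one negative curve, and Vilches~\cite{Vilches} treats disjoint curves and chains of two curves, describing in these cases how the components are glued.

\medskip
\noindent\textbf{Conventions.} The field $\kk$ is algebraically closed of characteristic zero, and $(-)^*$ is the $\kk$-linear dual. Points are closed points, and modules are left modules.

\section{Background}

\subsection{Rational surface singularities}
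Let $R$ be a finitely generated normal domain of dimension two whose only singular point $\mm$ is rational. Write $E=\bigcup D_i$ and $\omega=\sO_X(K)$. Let $Z=\sum_{i\geq1}r_iD_i$ be the fundamental cycle and put $r_0=1$. A \emph{cycle} is an element of the negative definite lattice $\bigoplus\mathbb{Z}D_i$. Set $\chi(C):=-\frac12C\cdot(C+K)$, which equals $\chi(\sO_C)$ if $C$ is effective. By Artin~\cite{Artin},
\begin{equation}\label{eqn:artin}
\chi(C)\geq1\quad\text{for every cycle }C>0 .
\end{equation}
Minimality gives $K\cdot D_i=-D_i^2-2\geq0$, so $\omega$ is globally generated \cite[Theorem~12.1]{Lipman}. Thus $\omega$ has a section that is nonzero at each point of any given finite set. In particular, $\omega$ is trivial on a neighbourhood of the union of the $(-2)$-curves.

Passing to a smooth compactification of $X$ gives functorial Serre duality
\[
\Ext^p(\sG,\sH)^*\cong\Ext^{2-p}(\sH,\sG\otimes\omega)
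\]
whenever one of $\sG,\sH\in D^b(\Coh X)$ is supported on $E$.

\begin{lemma}\label{lem:cycles}
If $\chi(C)=1$, then either $C>0$, or $C<0$ and $K\cdot C=0$. Hence every isometry of the lattice of cycles that preserves intersection with $K$ permutes $\Delta$. Moreover, $\theta\geq0$ on $\Delta$ if and only if $\theta$ lies in the closure of $\Weyl\cdot\Theta_+$.
\end{lemma}
\begin{proof}
Write $C=C_+-C_-$, where $C_\pm\geq0$ have no common component. Then
\[
\chi(C)=\chi(C_+)+\chi(C_-)+K\cdot C_-+C_+\cdot C_-,
\]
and the first two claims follow from \eqref{eqn:artin}. The condition $\theta|_\Delta\geq0$ is therefore $\Weyl$-invariant, and it holds on the closure of $\Theta_+$. Conversely, some $\Weyl$-translate of any $\theta$ is nonnegative on the $(-2)$-curves, and the remaining curves $D_i$ belong to $\Delta$.
\end{proof}

\subsection{The reconstruction algebra}\label{sec:algebra}
Set $\sV_0=\sO_X$. For $i\geq1$, let $\sV_i$ be Wunram's bundle \cite{Wunram}: it is globally generated of rank $r_i$, with $H^1(\sV_i^\vee)=0$ and $\deg\sV_i|_{D_j}=\delta_{ij}$. These bundles exist after replacing $\Spec R$ by an \'etale neighbourhood of $\mm$, which we assume has been done. No replacement is needed for $\mathbb{A}^2_\kk/G$, and for abelian $G$ they are the line bundles $L_i$ of \cite{Craw}. Put $\sV=\bigoplus_{i=0}^\ell\sV_i$ and $A=\End(\sV)$, with idempotents $e_0,\dots,e_\ell$.

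Call a finite-dimensional $A$-module \emph{nilpotent} if a power of $\mm$ kills it. We use the following results of Van den Bergh~\cite[Sections~3.2 and~3.5]{VDB}. The bundles $\sV$ and $\sV^\vee$ are tilting, so
\[
\mathbf R\Gamma(\sV\otimes-)\colon D^b(\Coh X)\longrightarrow D^b(\operatorname{mod}A)
\]
is an $R$-linear equivalence with inverse $\sV^\vee\otimes^{\mathbf L}_A-$, and $A$ has finite global dimension. The simple nilpotent modules are the one-dimensional modules $S_0,\dots,S_\ell$ at the vertices. They correspond to $S_0=\omega_Z[1]$ and $S_i=\sO_{D_i}(-1)$ for $i\geq1$. \emph{We identify the two derived categories from now on.} Thus $A=\sV^\vee$, and $e_0M=\mathbf R\Gamma(M)$ for every $M$.

Away from $\mm$, the idempotent $e_0$ gives a Morita equivalence between $A$ and $R$. Hence the modules of dimension vector $\mathbf r$ that are not nilpotent are the $\sO_x$ with $x\notin E$, and the algebra $\bar A:=A/Ae_0A$ is finite-dimensional. Let $\cN$ be the category of finite-dimensional $A$-modules killed by $e_0$. Its nonzero objects are iterated extensions of $S_1,\dots,S_\ell$, so they are sheaves of pure dimension one supported on $E$.

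The cycle of a nilpotent module $M$ is $[M]:=\sum_{i\geq1}\dim(e_iM)D_i-\dim(e_0M)Z$. We have $\theta(M):=\sum_i\theta_i\dim e_iM=\theta([M])$. For nilpotent $M$ and $N$, Riemann--Roch gives
\begin{equation}\label{eqn:RR}
\chi(M,N):=\sum_p(-1)^p\dim\Ext^p(M,N)=-[M]\cdot[N].
\end{equation}

\begin{lemma}\label{lem:ext}
If $F\in\cN$ and $M$ is nilpotent with $\dim e_0M=1$, then
\[
\dim\Ext^1(F,M)\geq[F]\cdot[M]\quad\text{and}\quad\dim\Ext^1(M,F)\geq[F]\cdot[M]-K\cdot[F].
\]
\end{lemma}
\begin{proof}
Ext groups of sheaves on $X$ vanish above degree two. Filtering by simple modules shows that $\Ext^{\geq3}(F,M)=0$ and $\Ext^{\geq4}(M,F)=0$, and that only the factor $S_0$ of $M$ contributes to $\Ext^3(M,F)$. As in \cite[Theorem~3.2]{WemyssGL}, for $i\geq1$ the space
\[
\Ext^3(S_0,S_i)^*=\Hom(\sO_{D_i}(-1),\omega_Z\otimes\omega)=\Hom(\sO_{D_i}(-1),\omega_{D_i}\otimes\omega)
\]
has dimension $K\cdot D_i$. Thus $\dim\Ext^3(M,F)\leq K\cdot[F]$. Now apply \eqref{eqn:RR}.
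\end{proof}

For a nilpotent module $W$ of dimension vector $\mathbf r$, the largest quotient of $W$ in $\cN$ is $W/Ae_0W$. We write $C(W):=[W/Ae_0W]$ for its cycle.

\begin{lemma}\label{lem:CW}
If $C(W)=0$, then $W\cong\sO_x$ for some $x\in E$. Otherwise $\chi(C(W))=1$, and as a complex on $X$ the module $W$ is supported on $C(W)$. In particular, either $C(W)\in\Delta$, or $K\cdot C(W)=0$ and $W\otimes\omega\cong W$.
\end{lemma}
\begin{proof}
Let $U$ be a nilpotent module generated by $e_0U$, with $\dim e_0U=1$ and $C:=-[U]\geq0$. We claim that $U$ is a skyscraper $\sO_x$ if $C=0$, and that otherwise $\chi(C)=1$ and $U\cong\omega_C[1]$. The lemma follows by taking $U=Ae_0W$.

The claim holds for $U=S_0$. Any other $U$ contains some $S_i$ with $i\geq1$. By induction on dimension, $U/S_i\cong\omega_{C'}[1]$ with $C'=C+D_i$ and $\chi(C')=1$. The extension does not split, so $U$ is the cone of a nonzero map $\omega_{C'}\to\sO_{D_i}(-1)$. If $C=0$, this is an inclusion $\sO_{D_i}(-2)\to\sO_{D_i}(-1)$, whose cokernel is a skyscraper.

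Suppose that $C>0$. From $\chi(C')=\chi(C)+1-C\cdot D_i$ we see that $\omega_{C'}|_{D_i}$ has degree $C\cdot D_i-2=\chi(C)-2$. This degree is at most $-1$, so $\chi(C)=1$ by \eqref{eqn:artin}. The map is then restriction to $D_i$, which is surjective with kernel $\omega_C$.
\end{proof}

\subsection{Moduli spaces of modules}\label{sec:moduli}
We recall the construction of King~\cite{King}, rescaling $\theta$ to be integral when necessary. A module $W$ is \emph{$\theta$-semistable} if $\theta(W)=0$ and $\theta(M)\geq0$ for all submodules $M$. It is \emph{$\theta$-stable} if moreover $W\neq0$ and $\theta(M)>0$ for $M\neq0,W$. The $\theta$-semistable modules form an abelian category, closed under extensions, whose simple objects are the stable ones.

Present $A$ by a quiver with relations, and let $\SI_\theta$ be the space of semi-invariants of weight $\theta$ on the scheme of representations of dimension vector $\mathbf r$. Then $\cM_\theta=\Proj\bigoplus_{n\geq0}\SI_{n\theta}$ is projective over $\cM_0$. Its points are the semistable modules, two being identified when they have the same stable factors. A family $\bigoplus\mathscr U_i$ of semistable modules defines a morphism to $\cM_\theta$, and elements of $\SI_{n\theta}$ give sections of $\bigotimes_i(\det\mathscr U_i)^{n\theta_i}$.

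The parameter $\theta$ is \emph{generic} if all semistable modules of dimension vector $\mathbf r$ are stable. In that case $\cM_\theta$ is a fine moduli space with tangent space $\Ext^1(W,W)$ at $W$, and we normalise the tautological bundle so that its summand at vertex $0$ is trivial.

The action of $R=e_0Ae_0$ on the line $e_0W$ defines a morphism $\cM_\theta\to\Spec R$. Its fibre over $\mm$, the \emph{exceptional fibre}, consists of the nilpotent modules. These all have the same image in $\cM_0$, so the exceptional fibre is projective.

Since $r_0=1$, for every submodule $M$ of a module $W$ of dimension vector $\mathbf r$, either $M$ or $W/M$ lies in $\cN$. So $W$ is $\theta$-semistable if and only if $\theta\geq0$ on its submodules in $\cN$ and $\theta\leq0$ on its quotients in $\cN$. Only the finite set of cycles $\cZ:=\{C:0<C\leq Z\}$ is involved.

For $\eta\in\Theta_+$ and small $\epsilon>0$, the parameters $\theta^\pm:=\theta\pm\epsilon\eta$ are therefore generic. A module of dimension vector $\mathbf r$ is $\theta^+$-stable if and only if it is $\theta$-semistable and $\theta<0$ on its nonzero quotients in $\cN$. It is $\theta^-$-stable if and only if it is $\theta$-semistable and $\theta>0$ on its nonzero submodules in $\cN$. These conditions do not depend on $\eta$, and we obtain projective morphisms
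\[
\pi^\pm\colon\cM_{\theta^\pm}\longrightarrow\cM_\theta .
\]

Say that $\eta\in\Theta_+$ is \emph{general for $\theta$} if $\theta(C)\eta(C')\neq\theta(C')\eta(C)$ whenever $C,C'\in\cZ$ are not proportional and $\theta(C)\neq0$. This excludes finitely many hyperplanes. It ensures that, for each $t>0$, the cycles in $\cZ$ killed by $\theta+t\eta$ are all proportional.

\section{The coherent component}\label{sec:coherent}

\subsection{A family of semistable modules}
Fix $\theta\in\Theta$. Let $\cT\subseteq\cN$ be the class of modules all of whose nonzero quotients have $\theta<0$. It is closed under quotients and extensions. So each $F\in\cN$ has a largest submodule $\tau(F)$ in $\cT$, and $\tau(F/\tau(F))=0$. A submodule that is minimal among those with $\theta<0$ lies in $\cT$. Hence $\tau(F)=0$ if and only if $\theta\geq0$ on all submodules of $F$. For any $F'\subseteq F$ it follows that $\theta(F')\geq\theta(F'\cap\tau(F))\geq\theta(\tau(F))$.

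Consider the bimodule $\bar A^*=\bigoplus_{j\geq1}I_j$, where $I_j=(e_j\bar A)^*$ satisfies $\Hom(F,I_j)=(e_jF)^*$ for $F\in\cN$. Put
\[
T_j:=\tau(I_j),\qquad T:=\tau(\bar A^*)=\bigoplus_jT_j,\qquad t_{ij}:=\dim e_iT_j .
\]
Then $\theta(T_j)=\mu_j(\theta)$. Every endomorphism of $\bar A^*$ preserves $T$, so $T$ is a sub-bimodule. Thus $T=(A/J)^*=\{v\in\bar A^*:Jv=0\}$ for a two-sided ideal $J$ containing $e_0$. Taking summands and sums gives
\begin{equation}\label{eqn:ann}
\tau(I)=\{v\in I:Jv=0\}\quad\text{for every injective object $I$ of $\cN$.}
\end{equation}

Write $\sQ$ for the module $A/J\in\cN$ regarded as a sheaf. The complex $\sV^\vee\otimes_A^{\mathbf L}J$ has no cohomology in positive degree, so the map of sheaves $\sV^\vee\to\sQ$ is surjective and $J$ corresponds to its kernel. The kernel is locally free because $\sQ$ is pure of dimension one or zero. It carries a right action of $A$ because $J$ is two-sided. Let $\sW$ be its dual. We obtain an $A$-linear exact sequence
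\begin{equation}\label{eqn:W}
0\longrightarrow\sV\longrightarrow\sW\longrightarrow\mathcal Ext^1(\sQ,\sO_X)\longrightarrow0 .
\end{equation}
The bundle $\sW_i:=e_i\sW$ has rank $r_i$. Since $e_0\in J$, we have
\begin{equation}\label{eqn:sections}
\sW_0=\sO_X\quad\text{and}\quad\mathbf R\Gamma(\sW^\vee)=e_0J=e_0A .
\end{equation}
The sheaf $\sV_i^\vee/\sW_i^\vee=(A/J)e_i$ has cycle $\sum_jt_{ij}D_j$, so $\det\sW_i=(\det\sV_i)(\sum_jt_{ij}D_j)$. Define a linear map on cycles by $w(C):=C+\sum_j(C\cdot D_j)[T_j]$. Then
\begin{equation}\label{eqn:w}
w(D_k)=\sum_{i\geq1}\deg(\sW_i|_{D_k})\,D_i\quad\text{and}\quad\theta(w(D_k))=d_k(\theta).
\end{equation}
In particular, $L:=\bigotimes_i(\det\sW_i)^{\theta_i}$ has degree $d_k(\theta)$ on $D_k$.

We study the fibres $W_x$ of $\sW$ by means of the functor
\[
\Phi:=\mathbf R\Gamma(\sW\otimes-)=\RHom_A(J,-).
\]
It satisfies $\Phi(\sO_x)=W_x$, and \eqref{eqn:W} gives a natural transformation $\mathrm{id}\to\Phi$. Call a coherent sheaf \emph{horizontal} if it is zero or pure of dimension one, and its support contains no $D_i$. Horizontal sheaves and sheaves of finite length have affine support, so both they and their images under $\Phi$ are modules. Every finite subscheme $\zeta\subset X$ lies on an effective divisor $\gamma$ containing no $D_i$. Hence there is an exact sequence
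\begin{equation}\label{eqn:horizontal}
0\longrightarrow\sG_1\longrightarrow\sG_0\longrightarrow\sO_\zeta\longrightarrow0
\end{equation}
in which $\sG_0=\sO_\gamma$ and $\sG_1$ are horizontal.

\begin{lemma}\label{lem:horizontal}
For a horizontal sheaf $\sG$ there is an exact sequence of modules
\[
0\longrightarrow\sG\longrightarrow\Phi\sG\longrightarrow T_\sG\longrightarrow0,
\]
where $T_\sG\cong\bigoplus_jT_j^{\oplus n_j}$ and $n_j=\dim\Ext^1(S_j,\sG)$. Moreover:
\begin{enumerate}
\item[(i)] $\Hom(\sG,F)=0=\Hom(F,\Phi\sG)$ for $F\in\cN$;
\item[(ii)] $\Ext^1(F,\Phi\sG)=0$ for $F\in\cT$, so that $\Hom(F,T_\sG)\to\Ext^1(F,\sG)$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F\in\cN$. The sheaves $F$ and $\sG$ are pure and their supports meet in a finite set. So $\Hom(F,\sG)$, $\Hom(\sG,F)$ and $\Ext^2(F,\sG)=\Hom(\sG,F\otimes\omega)^*$ all vanish. Thus $\Ext^1(-,\sG)$ is exact on $\cN$.

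Choose $h\in\mm$ that is a nonzerodivisor on $\sG$, and consider the $A$-module $\sG_h=\sG[h^{-1}]$. The central element $h$ acts both nilpotently and invertibly on $\Ext^p_A(F,\sG_h)$, so these groups vanish. Let $I\subseteq\sG_h/\sG$ be the submodule of elements killed by $Ae_0A$. Then
\[
\Hom(F,I)=\Hom(F,\sG_h/\sG)=\Ext^1(F,\sG)
\]
is finite-dimensional and exact in $F$. It follows that $I\cong\bigoplus_jI_j^{\oplus n_j}$.

Taking $F=A/J$ shows that $\Hom_A(J,\sG_h)=\sG_h$. Therefore $\Phi\sG=\Hom_A(J,\sG)$ is the submodule $\{v\in\sG_h:Jv\subseteq\sG\}$, and $\Phi\sG/\sG=\tau(I)$ by \eqref{eqn:ann}. This gives the exact sequence, and the inclusion $\Phi\sG\subseteq\sG_h$ completes the proof of (i).

Since $\cT$ is closed under extensions, $\sG_h/\Phi\sG=(\sG_h/\sG)/\tau(I)$ has no nonzero submodule in $\cT$. So $\Ext^1(F,\Phi\sG)=\Hom(F,\sG_h/\Phi\sG)=0$ for $F\in\cT$.
\end{proof}

\begin{proposition}\label{prop:semistable}
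Every $W_x$ is $\theta$-semistable. Hence $\sW$ defines a proper morphism $\varphi\colon X\to\cM_\theta$ over $\Spec R$, and $\varphi(X)$ is the unique irreducible component dominating $\Spec R$.
\end{proposition}
\begin{proof}
By \eqref{eqn:horizontal} there is an exact sequence $0\to\Phi\sG_1\to\Phi\sG_0\to W_x\to0$. Lemma~\ref{lem:horizontal} gives $\Hom(F,W_x)=0$ for $F\in\cT$, so $\theta\geq0$ on the submodules of $W_x$ in $\cN$. By Lemma~\ref{lem:horizontal}(i), a quotient of $W_x$ in $\cN$ is a quotient of $T_{\sG_0}$, so it has $\theta\leq0$. The morphism $\varphi$ is proper because $f$ is. Its image contains every point outside the exceptional fibre, since $W_x=\sO_x$ for $x\notin E$.
\end{proof}

\begin{lemma}\label{lem:filtration}
For any finite set $\Sigma\subset E$, the module $T$ has a finite filtration whose factors are quotients of modules $W_x$ with $x\in E\setminus\Sigma$.
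\end{lemma}
\begin{proof}
Choose an effective very ample divisor $\gamma$ that misses $\Sigma$ and contains no $D_j$, and put $\sG=\sO_\gamma$. Then $\Ext^1(S_j,\sG)^*=\Ext^1(\sO_\gamma,S_j\otimes\omega)$ has dimension $\gamma\cdot D_j>0$. So $T$ is a quotient of $\Phi\sG$. With $h$ as above and $n\gg0$, it is then a quotient of $\Phi\sG/h^n\Phi\sG=\Phi(\sG/h^n\sG)$. This module is an iterated extension of modules $W_x$ with $x\in\gamma$, and those with $x\notin E$ have no nonzero quotient in $\cN$.
\end{proof}

\subsection{A closed immersion for generic parameters}

\begin{proposition}\label{prop:faithful}
For finite subschemes $\zeta,\zeta'\subset X$, the map $\Hom(\sO_{\zeta'},\sO_\zeta)\to\Hom(\Phi\sO_{\zeta'},\Phi\sO_\zeta)$ is bijective.
\end{proposition}
\begin{proof}
Let $\sG$ and $\sH$ be horizontal. We first claim that the connecting map
\begin{equation}\label{eqn:connecting}
\Ext^1(\sG,F)\longrightarrow\Ext^2(T_\sG,F)
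\end{equation}
is injective for $F\in\cT$. Choose a section $s$ of $\omega$ that vanishes at none of the finitely many points of $E\cap\operatorname{Supp}\sG$. Multiplication by $s$ gives the vertical maps in a commutative square
\[
\begin{array}{ccc}
\Hom(F,T_\sG)&\longrightarrow&\Ext^1(F,\sG)\\
\big\downarrow&&\big\downarrow\\
\Hom(F,T_\sG\otimes\omega)&\longrightarrow&\Ext^1(F,\sG\otimes\omega),
\end{array}
\]
whose rows are induced by the morphism $T_\sG\to\sG[1]$. The top map is bijective by Lemma~\ref{lem:horizontal}(ii). The right-hand map is bijective because $s\colon\sG\to\sG\otimes\omega$ is an isomorphism near $E$. So the bottom map is surjective. It is the Serre dual of \eqref{eqn:connecting}, and the claim follows.

For $p=0,1$, consider the natural maps
\[
\Ext^p(\Phi\sG,\Phi\sH)\xrightarrow{\ a_p\ }\Ext^p(\sG,\Phi\sH)\xleftarrow{\ b_p\ }\Ext^p(\sG,\sH),
\]
which satisfy $a_p\circ\Phi=b_p$. Both $a_0$ and $a_1$ are injective, since $\Ext^p(T_\sG,\Phi\sH)=0$ for $p=0,1$. Since $\Hom(\sG,T_\sH)=0$, the map $b_0$ is bijective, and $b_1$ is an isomorphism onto the kernel of $c\colon\Ext^1(\sG,\Phi\sH)\to\Ext^1(\sG,T_\sH)$. The composite $c\circ a_1$ factors through $\Ext^1(\Phi\sG,T_\sH)\to\Ext^1(\sG,T_\sH)$, which is zero by the claim. So the image of $a_1$ lies in that of $b_1$. Therefore
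\[
\Phi\colon\Ext^p(\sG,\sH)\longrightarrow\Ext^p(\Phi\sG,\Phi\sH)
\]
is bijective for $p=0,1$.

The five lemma, applied to \eqref{eqn:horizontal}, now gives $\Hom(\sG,\sO_\zeta)\cong\Hom(\Phi\sG,\Phi\sO_\zeta)$ for every horizontal $\sG$. The result follows on presenting $\sO_{\zeta'}$ as in \eqref{eqn:horizontal}.
\end{proof}

\begin{corollary}\label{cor:immersion}
If $\theta$ is generic, then $\varphi$ is a closed immersion, the tautological bundle restricts to $\sW$, and $d_k(\theta)>0$ for all $k$.
\end{corollary}
\begin{proof}
For $x\neq y$ we have $\Hom(W_x,W_y)=0$, so $\varphi$ is injective. Let $\zeta$ be a subscheme of length two supported at $x$. Then $\dim\Hom(W_x,\Phi\sO_\zeta)=1$, so the self-extension $\Phi\sO_\zeta$ of $W_x$ does not split. Thus the proper morphism $\varphi$ is also injective on tangent vectors, and it is a closed immersion. In particular $L$ is ample.
\end{proof}

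This proves Theorem~\ref{thm:main}(ii).

\subsection{Normality for all parameters}
Let $P_1=\bigoplus(Ae_i)^{\oplus a_i}$ and $P_0=\bigoplus(Ae_i)^{\oplus b_i}$, where $a_i-b_i=n\theta_i$. Each map $\phi\colon P_1\to P_0$ defines an element $W\mapsto\det\Hom(\phi,W)$ of $\SI_{n\theta}$. Schofield--Van den Bergh~\cite[Theorem~2.3]{SVDB} proved that such determinants span the semi-invariants of any quiver. By linear reductivity they also span $\SI_{n\theta}$.

\begin{theorem}\label{thm:normal}
The map $\SI_{n\theta}\to H^0(X,L^n)$ is surjective for all sufficiently divisible $n$.
\end{theorem}
\begin{proof}
Put $\sE_a=\sW^\vee\otimes_AP_a$ for $a=0,1$. A map $\phi$ induces $\tilde\phi\colon\sE_1\to\sE_0$, whose fibre at $x$ is dual to $\Hom(\phi,W_x)$. The semi-invariant defined by $\phi$ is sent to $\det\tilde\phi\in H^0(L^n)$. Call $\phi$ \emph{good} if $\det\tilde\phi$ vanishes identically on no $D_k$.

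Choose points $x_k\in D_k$. Since $W_{x_k}$ is semistable, there is a map $\phi_k$, of weight a positive multiple of $\theta$, with $\det\tilde\phi_k(x_k)\neq0$. After taking direct sums of copies of $\phi_k$ and adding identity maps, we may assume that all $\phi_k$ have the same source $P_1$ and target $P_0$, for any sufficiently divisible $n$. A general linear combination of them is good.

\smallskip
\noindent\emph{Step 1.} Let $\phi$ be good. Then $\tilde\phi$ is injective and its cokernel $\sG$ is horizontal, so $\Ext^1(\sG,\sG)$ is the cokernel of $\Hom(\sE_0,\sG)\to\Hom(\sE_1,\sG)$. We claim that the composite
\[
\kappa\colon\Hom_A(P_1,P_0)\longrightarrow\Hom(\sE_1,\sE_0)\longrightarrow\Hom(\sE_1,\sG)\longrightarrow\Ext^1(\sG,\sG)
\]
is surjective.

We have $\Hom(\sE_a,\sG)=\Hom_A(P_a,\Phi\sG)$. Let $u\colon P_0\to\Phi\sG$ correspond to the quotient map $\sE_0\to\sG$, and let $F$ be the cokernel of $u$. Then the cokernel of $\kappa$ equals that of $\Hom(\phi,F)$. By \eqref{eqn:sections}, the component of $u$ at vertex $0$ is $H^0(\sE_0)\to H^0(\sG)$, which is surjective because $H^1(\sE_1)=0$. So $F\in\cN$, and Lemma~\ref{lem:horizontal} shows that $F$ is a quotient of a sum of copies of $T$.

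The class of modules $M$ for which $\Hom(\phi,M)$ is surjective is closed under quotients and extensions. It contains $W_x$ for all but finitely many $x\in E$. By Lemma~\ref{lem:filtration} it contains $T$, and hence $F$. This proves the claim.

\smallskip
\noindent\emph{Step 2.} We claim that there is a good $\phi$ for which $\tilde\phi$ has corank at most one everywhere. Let $H\subseteq\Hom_A(P_1,P_0)$ be a finite-dimensional subspace containing a good map and a set of $R$-module generators. Let $\Omega\subseteq H$ be the open set of good maps.

Take $(\phi,x)\in\Omega\times X$. Since $\sG$ has affine support, $\Ext^1(\sG,\sG)$ surjects onto $\Hom(\ker\tilde\phi_x,\operatorname{coker}\tilde\phi_x)$. The ring $R$ acts on this last space by scalars, so $H$ surjects onto it by Step~1. But this space is the normal space at $\tilde\phi_x$ to the locus of matrices of the same corank $c$, and that locus has codimension $c^2$. By transversality, the pairs $(\phi,x)$ of corank at least two have codimension at least four in $\Omega\times X$. They therefore do not dominate $\Omega$.

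\smallskip
\noindent\emph{Step 3.} Take $\phi$ as in Step~2, and let $\gamma$ be the divisor of $s=\det\tilde\phi$. In suitable local frames $\tilde\phi=\operatorname{diag}(s,1,\dots,1)$. Consider the two maps
\[
\mathcal Hom(\sE_1,\sE_0)\longrightarrow\mathcal Ext^1(\sG,\sG)\quad\text{and}\quad\mathcal Hom(\sE_1,\sE_0)\longrightarrow L^n|_\gamma,
\]
the second being the derivative of the determinant at $\tilde\phi$. Each sends a matrix to its top left entry modulo $s$, so they induce an isomorphism $\Ext^1(\sG,\sG)\cong H^0(L^n|_\gamma)$. By Step~1, every section of $L^n|_\gamma$ is therefore the restriction of
\[
\tfrac{d}{dt}\big|_{t=0}\det(\tilde\phi+t\tilde\psi)
\]
for some $\psi\in\Hom_A(P_1,P_0)$. This section of $L^n$ comes from $\SI_{n\theta}$. The kernel of $H^0(L^n)\to H^0(L^n|_\gamma)$ is $Rs$, which also comes from $\SI_{n\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
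The line bundle $L$ is semiample by Proposition~\ref{prop:semistable}. So $X_\theta:=\Proj\bigoplus_nH^0(L^n)$ is the normal surface obtained by contracting the curves on which $L$ has degree zero. By Theorem~\ref{thm:normal}, the morphism $\varphi$ is the contraction $X\to X_\theta$ followed by a closed immersion.
\end{proof}

\section{The other components}\label{sec:other}

\subsection{Modules whose cycle is orthogonal to $K$}

\begin{proposition}\label{prop:crepant}
Let $\theta$ be generic, and let $W\in\cM_\theta$ be nilpotent with $K\cdot C(W)=0$. Then $\RHom(W,W')=0$ for every other point $W'\in\cM_\theta$, and the nonzero groups $\Ext^p(W,W)$ have dimensions $1,2,1$ for $p=0,1,2$. Moreover, $W\cong W_x$ for some $x$, and $\varphi$ is an isomorphism over a neighbourhood of $W$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:CW} gives $W\otimes\omega\cong W$, so $\Ext^p(W,W')^*\cong\Ext^{2-p}(W',W)$ for all $W'\in\cM_\theta$. Stability then determines these groups for $p\neq1$, and the equation $\chi(W,W')=0$ determines $\Ext^1$. This proves the first assertion.

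Let $P_\bullet\to W$ be a finite resolution by finitely generated projective modules. By \eqref{eqn:sections}, the complex of vector bundles $\sW^\vee\otimes_AP_\bullet$ has hypercohomology $e_0W\neq0$. So it is not exact, and its fibre at some point $x$ is not exact. The dual of that fibre computes $\RHom(W,W_x)$, whence $W\cong W_x$.

Finally, $\varphi$ is a closed immersion of a smooth surface and $\cM_\theta$ has a two-dimensional tangent space at $W$. So $\varphi$ induces an isomorphism of local rings there.
\end{proof}

\begin{proposition}\label{prop:weyl}
For generic $\theta$, we have $K\cdot C(W)=0$ for all nilpotent $W\in\cM_\theta$ if and only if $\theta\in\Weyl\cdot\Theta_+$. In this case $\varphi$ is an isomorphism and $w$ is an isometry.
\end{proposition}
\begin{proof}
If $\theta\in\Weyl\cdot\Theta_+$, then $\theta>0$ on $\Delta$. Semistability gives $\theta(C(W))\leq0$, so $K\cdot C(W)=0$ by Lemma~\ref{lem:CW}.

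Conversely, suppose that $K\cdot C(W)=0$ for all $W$. Then $\varphi$ is an isomorphism by Proposition~\ref{prop:crepant}, the same tangent space argument applying at the points $\sO_x$ with $x\notin E$. Lemma~\ref{lem:filtration} gives $K\cdot[T]=0$, so $T_i\otimes\omega\cong T_i$ for all $i$.

The space $\Hom(T_i,T_j)=\Hom(T_i,I_j)$ has dimension $t_{ji}$, so $\Ext^2(T_i,T_j)$ has dimension $t_{ij}$ by Serre duality. Also $\Ext^1(T_i,T_j)=0$, because $\Hom(T_i,I_j/T_j)$ and $\Ext^1(T_i,I_j)$ vanish. Thus \eqref{eqn:RR} gives $[T_i]\cdot[T_j]=-t_{ij}-t_{ji}$, and therefore
\[
w(C)\cdot w(C')-C\cdot C'=\sum_{i,j}(C\cdot D_i)(C'\cdot D_j)\big(t_{ij}+t_{ji}+[T_i]\cdot[T_j]\big)=0 .
\]
So $w$ is an isometry, and it preserves intersection with $K$ since $K\cdot[T_j]=0$.

By \eqref{eqn:w} and Corollary~\ref{cor:immersion} we have $\theta\circ w\in\Theta_+$. Lemma~\ref{lem:cycles} now shows that $\theta$ is positive on $\Delta$, and that it vanishes on no cycle with $\chi=1$. By the first property, some $\Weyl$-translate of $\theta$ is nonnegative on every $D_i$. By the second, that translate lies in $\Theta_+$.
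\end{proof}

\subsection{Modules whose cycle meets $K$ positively}

\begin{proposition}\label{prop:extra}
Let $\theta\in\Theta$ be arbitrary, and let $W\in\cM_{\theta^+}$ be nilpotent with $K\cdot C(W)>0$. Then:
\begin{enumerate}
\item[(i)] $W$ lies on a subvariety of dimension at least two in the exceptional fibre of $\cM_{\theta^+}$;
\item[(ii)] the exceptional fibre of $\cM_\theta$ has dimension at least two, so $\cM_\theta$ is reducible.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal S=\{W\}$ for (i), and let $\mathcal S$ be the set of all points of $\cM_{\theta^+}$ for (ii). Consider the finitely many cycles $C$ of nonzero quotients in $\cN$ of members of $\mathcal S$. They all have $\theta(C)<0$, and at least one has $K\cdot C>0$. For $\eta\in\Theta_+$, let $t>0$ be the minimum of $-\theta(C)/\eta(C)$ over these cycles.

Choose $\eta$ general for $\theta$, and so close to the function $C\mapsto K\cdot C$ that the minimum is attained only by cycles with $K\cdot C>0$. Put $\theta'=\theta+t\eta$. Every member of $\mathcal S$ is $\theta'$-semistable, and $\theta'>0$ on its nonzero submodules in $\cN$. The cycles in $\cZ$ killed by $\theta'$ are multiples of one primitive cycle $\alpha>0$. It has $K\cdot\alpha>0$, so
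\[
-\alpha^2=2\chi(\alpha)+K\cdot\alpha\geq3 .
\]

Some $M\in\mathcal S$ has a nonzero quotient $G\in\cN$ with $\theta'(G)=0$. Take $G$ of maximal dimension. The kernel $M'$ of $M\to G$ is then $\theta'$-stable. Write $[G]=N\alpha$. The module $G$ is $\theta'$-semistable with at most $N$ stable factors, so $\dim\End(G)\leq N^2$. Since $[M']=-N\alpha$, Lemma~\ref{lem:ext} gives
\[
\dim\Ext^1(G,M')\geq-N^2\alpha^2\geq3N^2 .
\]
The $\theta^+$-stable extensions form a nonempty open subset of this vector space, and the universal extension maps this subset to the exceptional fibre of $\cM_{\theta^+}$. As $\Hom(M',G)=0$ and $\End(M')=\kk$, the fibres of the map are orbits of $\operatorname{Aut}(G)$. The closure $Y$ of its image thus has dimension at least $2N^2$, and it contains $M$. This proves (i).

In case (ii), the tautological family $\bigoplus\mathscr U_i$ defines a morphism $\cM_{\theta^+}\to\cM_{\theta'}$, which contracts $Y$ to a point. For $\xi\in\Theta$, consider the $\mathbb Q$-line bundle $\mathscr L_\xi=\bigotimes_i(\det\mathscr U_i)^{\xi_i}$. On the projective variety $Y$, the bundle $\mathscr L_{\theta'}$ is trivial and $\mathscr L_{\theta^+}$ is ample. Since $\theta^+$ is a positive combination of $\theta$ and $\theta'$, the bundle $\mathscr L_\theta$ is ample on $Y$. It is pulled back from $\cM_\theta$, so $\pi^+$ is finite on $Y$. Hence $\pi^+(Y)$ has dimension at least two and cannot lie in $\varphi(E)$.
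\end{proof}

Propositions~\ref{prop:crepant} and~\ref{prop:extra}(i) together locate the remaining components.

\begin{corollary}
For generic $\theta$, the union of the irreducible components of $\cM_\theta$ other than $X$ is the set of nilpotent modules $W$ with $K\cdot C(W)>0$. Each of these components is projective of dimension at least two.
\end{corollary}

\subsection{The moduli space is connected}
In the next lemma, subobjects and socles are taken in the abelian category of $\theta$-semistable modules.

\begin{lemma}\label{lem:wall}
The morphism $\pi^+$ is surjective for every $\theta$. If the cycles in $\cZ$ killed by $\theta$ are all proportional, then $\pi^+$ and $\pi^-$ are both surjective with connected fibres.
\end{lemma}
\begin{proof}
The fibre over a stable module is a point. Any other point of $\cM_\theta$ is represented by a nilpotent module $W'\oplus\bigoplus_jG_j^{\oplus m_j}$, where $W'$ is stable with $\dim e_0W'=1$ and the $G_j\in\cN$ are distinct stable modules. The fibre of $\pi^+$ consists of the semistable modules with these factors that have no $G_j$ as a quotient. The fibre of $\pi^-$ consists of those with socle $W'$.

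We build a point of the first fibre one factor at a time, starting from $W'$. Suppose that $M$ has been built from some of the factors and has no $G_j$ as a quotient. Let $C>0$ be the sum of the cycles of the unused factors, so that $[M]=-C$. Summing Lemma~\ref{lem:ext} over the unused factors $G$, with multiplicity, gives
\[
\sum_G\dim\Ext^1(M,G)\geq-C^2-K\cdot C>0 .
\]
So one of them admits a non-split extension $0\to G\to\widetilde M\to M\to0$, and again $\widetilde M$ has no $G_j$ as a quotient. This proves the first statement.

Now assume proportionality. Write $[G_j]=n_j\alpha$ and $[W']=-N\alpha$ for a primitive cycle $\alpha>0$, so $N=\sum m_jn_j$. By Lemma~\ref{lem:ext}, both $\Ext^1(G_j,W')$ and $\Ext^1(W',G_j)$ have dimension at least
\[
n_j(-N\alpha^2-K\cdot\alpha)\geq2n_jN\chi(\alpha)\geq m_j .
\]
We treat $\pi^-$; the same argument applied to the dual right modules treats $\pi^+$.

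Choosing $m_j$ independent classes in each $\Ext^1(G_j,W')$ gives a point $W^\circ$ of the fibre with $W^\circ/W'$ semisimple. Let $W$ be any point of the fibre. Form the pushout of $W$ and $W^\circ$ along $W'$, and divide by a subobject that is maximal among those meeting $W'$ trivially. The result is an object $H$ with socle $W'$ that contains both $W$ and $W^\circ$. Every subobject of $H$ with the same factors as $W^\circ$ defines a point of the fibre.

Suppose that $W\neq W^\circ$ in $H$, and put $U=W\cap W^\circ$. Choose $U\subseteq W_1\subset W$ with $W/W_1$ simple, say $W/W_1\cong G_j$. The semisimple object $W^\circ/U$ has the same factors as $W/U$, so there is $U\subset W_2\subseteq W^\circ$ with $W_2/U\cong G_j$. Then $(W+W_2)/W_1\cong G_j\oplus G_j$. The preimages of the copies of $G_j$ in this sum form a family over $\mathbb P^1$ in the fibre, which joins $W$ to $W_1+W_2$. The latter meets $W^\circ$ in a subobject strictly larger than $U$. Repeating this connects $W$ to $W^\circ$.
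\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
Choose $\eta$ general for $\theta$, and consider $\cM_{\theta+t\eta}$ for $t>0$. This is $\cM_{\theta^+}$ for small $t$, and it is $X$ for large $t$ by Proposition~\ref{prop:weyl}. It changes only at finitely many values of $t$. At each such value, Lemma~\ref{lem:wall} shows that the moduli space on either side is connected if and only if the one at that value is. So $\cM_{\theta^+}$ is connected, and so is its image $\cM_\theta$.

If $\theta\geq0$ on $\Delta$, then $\theta^+>0$ on $\Delta$. By Lemma~\ref{lem:CW} and Proposition~\ref{prop:crepant}, every point of $\cM_{\theta^+}$ then lies on the coherent component. Hence its image $\cM_\theta$ is irreducible. If instead $\theta(C)<0$ for some $C\in\Delta$, then $\theta^+(C)<0$, so $\theta^+\notin\Weyl\cdot\Theta_+$. Proposition~\ref{prop:weyl} provides $W\in\cM_{\theta^+}$ with $K\cdot C(W)>0$, and $\cM_\theta$ is reducible by Proposition~\ref{prop:extra}(ii). The two conditions in (iv) are equivalent by Lemma~\ref{lem:cycles}.
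\end{proof}

\begin{example}
Consider the action of type $\frac17(1,2)$, with the curves numbered as in \cite{Craw}, so that $D_1^2=-2$ and $D_2^2=-4$. Here $\Delta=\{D_2,D_1+D_2\}$ and $\Weyl$ has order two. The lines $\theta_1=0$, $\theta_2=0$ and $\theta_1+\theta_2=0$ cut $\Theta$ into six regions, and $\cM_\theta\cong X$ in exactly two of them.

The algebra $\bar A$ has one arrow in each direction between the vertices $1$ and $2$, and both composites are zero. Therefore
\[
\mu_j=\min(0,\theta_j,\theta_1+\theta_2),\qquad d_1=\theta_1-2\mu_1+\mu_2,\qquad d_2=\theta_2+\mu_1-4\mu_2 .
\]
If $\theta_2<0<\theta_1+\theta_2$, then $T_1=0$ and $T_2=S_2$, so $X$ embeds in $\cM_\theta$ with tautological bundle $\sO_X\oplus L_1\oplus L_2(D_2)$. There is one further component. It consists of the non-split extensions of $S_2$ by $\omega_{D_2}[1]$, which are parametrised by $\mathbb P^3$. At the non-generic parameter $(\theta_1,\theta_2)=(-1,0)$ we have $(d_1,d_2)=(0,3)$. The moduli space is again reducible, and its coherent component is obtained from $X$ by contracting $D_1$.
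\end{example}

\section{The Special McKay correspondence in the other chambers}\label{sec:derived}

It remains to decide when $\sW$ induces a derived equivalence.

\begin{proposition}\label{prop:tilting}
For generic $\theta$, the bundle $\sW$ is tilting if and only if $\theta\in\Weyl\cdot\Theta_+$. In this case $\End(\sW)=A$ and $\Phi$ is an equivalence.
\end{proposition}
\begin{proof}
Suppose that $\sW$ is tilting. Then $H^1(\sW)=\Ext^1(\sW_0,\sW)=0$, so the quotient $\mathcal Ext^1(\sQ,\sO_X)$ in \eqref{eqn:W} has nonnegative Euler characteristic. This sheaf is an iterated extension in which $\sO_{D_j}(1+D_j^2)$ occurs $\dim T_j$ times, so its Euler characteristic is $-\sum_j(K\cdot D_j)\dim T_j$. Hence $T_j=0$ whenever $K\cdot D_j>0$. For nilpotent $W\in\cM_\theta$ the module $B=W/Ae_0W$ lies in $\cT$. So for these $j$ we have $(e_jB)^*=\Hom(B,I_j)=\Hom(B,T_j)=0$. Thus $K\cdot C(W)=0$, and $\theta\in\Weyl\cdot\Theta_+$ by Proposition~\ref{prop:weyl}.

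Conversely, let $\theta\in\Weyl\cdot\Theta_+$, and let $\Psi=\sW^\vee\otimes^{\mathbf L}_A-$ be the left adjoint of $\Phi$. We have $\RHom(\Psi W_x,\sO_y)=\RHom(W_x,W_y)$. By Proposition~\ref{prop:crepant}, or directly if $x\notin E$, the complex $\Psi W_x$ is supported at $x$. Its minimal free model there has ranks $1,2,1$ in degrees $-2,-1,0$. Since $\sO_{X,x}$ has depth two, such a complex is exact in negative degrees. So $\Psi W_x=\sO_\zeta$ for a finite subscheme $\zeta$ supported at $x$.

The counit $\sO_\zeta\to\sO_x$ is nonzero; let $\mathscr K$ be its kernel. Then $\Hom(\mathscr K,\sO_x)$ is the kernel of
\[
\Ext^1(\sO_x,\sO_x)\longrightarrow\Ext^1(\sO_\zeta,\sO_x)=\Ext^1(W_x,W_x).
\]
This map is the differential of $\varphi$, so $\mathscr K=0$. The counit $\Psi\Phi\to\mathrm{id}$ is induced by a morphism from the kernel $\sW^\vee\boxtimes^{\mathbf L}_A\sW\in D^-(\Coh(X\times X))$ to the structure sheaf of the diagonal. We have shown that its cone restricts to zero on every slice $X\times\{x\}$. So the cone vanishes, and $\Psi\Phi\cong\mathrm{id}$.

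Now consider the unit $A\to\Phi\Psi A=\mathbf R\Gamma(\sW\otimes\sW^\vee)$. The bundle $\sV\otimes\omega$ is globally generated and $H^1(\sQ)=0$, so
\[
\Ext^1(\sQ,\sV^\vee)^*=H^1(\sV\otimes\omega\otimes\sQ)=0 .
\]
Every map $\sW^\vee\to\sV^\vee$ thus extends uniquely to $\sV^\vee$, which gives $\End(\sW)=A$. The cone of the unit is therefore $N[-1]$, where $N=H^1(\sW\otimes\sW^\vee)$. This module lies in $\cN$ by \eqref{eqn:sections}, and $\Psi N=0$ because the counit is an isomorphism.

By \eqref{eqn:w}, the alternating sum of the cycles of the cohomology modules of $\Phi S_k$ is $w(D_k)$. Hence
\[
0=\chi(N,\Phi S_k)=-[N]\cdot w(D_k)\quad\text{for }1\leq k\leq\ell .
\]
Since $w$ is an isometry, $[N]=0$ and so $N=0$. The unit is thus an isomorphism on $A$, and hence on all of $D^b(\operatorname{mod}A)$. So $\Phi$ is an equivalence that takes $\sW^\vee$ to $A$. It follows that $\sW^\vee$ and its dual $\sW$ are tilting.
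\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Suppose that some $\theta\in\Weyl\cdot\Theta_+$ is not generic. Then there is a semistable module $W$ of dimension vector $\mathbf r$ with a stable direct summand $G\in\cN$. As $\theta(C(W))\leq0$ and $\theta>0$ on $\Delta$, Lemma~\ref{lem:CW} gives $K\cdot C(W)=0$. So $K\cdot[G]=0$ and $G\otimes\omega\cong G$. Serre duality gives $-[G]^2=\chi(G,G)\leq2$, whence $\chi([G])=1$. By Lemma~\ref{lem:cycles} this contradicts $\theta(G)=0$.

Now let $\theta$ be generic. Clearly (a) implies (b), and (b) implies (c) by connectedness. Propositions~\ref{prop:extra} and~\ref{prop:weyl} show that (c) implies (d) and that (d) implies (a). The rest is Proposition~\ref{prop:tilting}.
\end{proof}

\end{document}
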